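\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\def\map{\dashrightarrow}
\def\Span{\operatorname{Span}}
\def\Supp{\operatorname{Supp}}
\def\dist{\operatorname{dist}}
\def\OMov{\overline{\mathrm{Mov}}}
\def\OAmp{\overline{\mathrm{Amp}}{}}

\begin{document}

\title[Stable base loci and one-parameter subgroups]{Stable base loci and one-parameter subgroups, for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Payne's theorem that the dimension of the stable base locus of a divisor on a complete $\Q$-factorial toric variety is detected by curves on small modifications. We deform a polytope until one of its faces has width zero, and use a one-parameter subgroup in the direction of the collapse. On a projective variety, it is enough to test invariant subvarieties of a single dimension. An example shows that this last assertion fails without projectivity.
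\end{abstract}

\maketitle

\section{Introduction}

On a smooth complex projective variety, curves detect both nefness and pseudo-effectivity of divisors. The relevant dualities are due to Kleiman \cite{Kl} and to Boucksom, Demailly, P\u aun, and Peternell \cite{BDPP}. Debarre and Lazarsfeld asked for intermediate statements, in which curves that sweep out $k$-dimensional subvarieties detect whether the stable base locus $B(D)$ has dimension less than $k$. Payne \cite{Pay} answered their question for toric varieties, by admitting curves on small modifications. Here we prove his theorem using only elementary convexity and the dictionary between fans and toric varieties.

A \emph{small modification} $f: X \map X^\dagger$ is a birational map that is an isomorphism in codimension one. Throughout, $X^\dagger$ is required to be projective and $\Q$-factorial, and $f(D)$ denotes the birational transform of a divisor $D$. Call a curve $C \subset X^\dagger$ a \emph{test curve} for a subvariety $V \subset X$ if $f$ is defined at the generic point of $V$ and maps $V$ birationally to $f(V)$, and $C$ is irreducible and moves in a family sweeping out $f(V)$. We say that $D$ is \emph{nonnegative along $V$} if $(f(D) \cdot C) \geq 0$ for every test curve for $V$, on every small modification.

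\begin{theorem}\label{main}
Let $D$ be a $\Q$-divisor on a complete $\Q$-factorial toric variety $X$ of dimension $n$, with dense torus $T$, and let $1 \leq k \leq n$. The following are equivalent:
\begin{enumerate}
\item $\dim B(D) < k$.
\item $D$ is nonnegative along every $T$-invariant subvariety of dimension at least $k$.
\item $D$ is nonnegative along every subvariety of dimension $k$.
\end{enumerate}
If $X$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(4)] $D$ is nonnegative along every $T$-invariant subvariety of dimension $k$.
\end{enumerate}
\end{theorem}

The statement printed as \cite[Theorem 1]{Pay} is the equivalence of (1) and (4) for all complete $X$. The argument there produces invariant subvarieties of dimension \emph{at least} $k$, so it concerns (2). Example \ref{ex} below shows that the printed wording has to be amended when $X$ is not projective. The formulation in terms of cones, \cite[Theorem 2]{Pay}, corresponds to (3) and needs no amendment.

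To state it, let $\OAmp^{n-k}(X) \subset N^1(X)_\R$ be the closed cone spanned by the $\Q$-divisors with $\dim B(D) < k$. Birational transform identifies $N^1(X)_\R$ with $N^1(X^\dagger)_\R$, and hence $N_1(X)_\R$ with $N_1(X^\dagger)_\R$. Let $\OMov_k(X,X^\dagger) \subset N_1(X)_\R$ be the closed cone spanned by the test curves on $X^\dagger$ for $k$-dimensional subvarieties of $X$.

\begin{theorem}\label{cones}
For $X$ complete, $\Q$-factorial, and toric of dimension $n$, and $1 \leq k \leq n$,
\[
\OAmp^{n-k}(X)^\vee = \sum_{f : X \map X^\dagger} \OMov_k(X,X^\dagger).
\]
\end{theorem}

Payne's proof analyzes the linear relation attached to an extremal ray of the left side. It then builds a fan adapted to that relation, from a weighted convex hull and a sequence of star subdivisions, and constructs a curve with prescribed intersection numbers. Two later proofs apply to Mori dream spaces, and hence to projective toric varieties. Choi \cite{Ch1,Ch2} uses the minimal model program. Brambilla, Dumitrescu, Postinghel, and Santana S\'anchez \cite[Section 4]{BDPS} cross a wall in the Mori chamber decomposition of Hu and Keel \cite{HK}. Lehmann \cite{Le} proves a related statement for all smooth complex projective varieties, using blow ups in place of small modifications.

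Our proof needs no extremal rays, contractions, or flips, and it works directly on complete varieties in any characteristic. For $k<n$, we follow the polytope of $A+tD$, for a suitable divisor $A$, until one of a prescribed set of faces collapses. The small modification is given by the normal fan of a nearby polytope. The curve $C$ is an orbit closure of a one-parameter subgroup, and the degree of $A+tD$ on $C$ is proportional to the width of the collapsed face. Thus $((A+tD) \cdot C) = 0$, while $(A \cdot C) > 0$. The case $k=n$ follows from Farkas' lemma.

The idea of making a boundary divisor nef on a small modification comes from \cite{Ch1} and \cite{BDPS}, which are the closest antecedents of this argument. Normal fans of varying polytopes underlie the decomposition in \cite{OP}, and Pasquier \cite{Pas} uses one-parameter families of polytopes to run the minimal model program. The parametrization in Proposition \ref{curves} is taken from \cite[Proposition 2]{Pay}. No result from these papers is assumed.

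\begin{example}\label{ex}
There is a complete $\Q$-factorial toric variety $X$ with a divisor $D$ such that
\begin{enumerate}
\item[(i)] $B(D)$ contains a prime divisor, and
\item[(ii)] $D$ is nonnegative along every $T$-invariant subvariety of codimension three.
\end{enumerate}
So condition (4) holds for $k = n-3$, while condition (1) fails. These claims are justified in Section \ref{example}, which is not needed for the proofs of the theorems.
\end{example}

\section{Toric preliminaries}\label{prelim}

We work over an algebraically closed field and refer to \cite{Fu} for standard facts. Write $X = X(\Delta)$, where $\Delta$ is a complete simplicial fan in $N_\R$, and let $M$ be the lattice dual to $N$. The rays of $\Delta$ have primitive generators $v_1, \ldots, v_r$ and correspond to prime divisors $D_1, \ldots, D_r$. A cone $\tau$ corresponds to an orbit $O_\tau$ with closure $V(\tau)$. Every divisor is linearly equivalent to an invariant one.

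To an invariant $\R$-divisor $E = \sum e_i D_i$ we attach the affine functions
\[
\ell_i^E(u) = \<u, v_i\> + e_i
\]
on $M_\R$, so that $E \sim_\R \sum \ell_i^E(u) D_i$ for every $u$. Set
\[
P_E = \{ u : \ell_i^E(u) \geq 0 \text{ for all } i \}, \qquad
F_\tau(E) = \{ u \in P_E : \ell_i^E(u) = 0 \text{ for } v_i \in \tau \}.
\]
We say that $E$ is \emph{free at $\tau$} if $F_\tau(E)$ is nonempty. We say that $E$ is \emph{strict at $\tau$} if some $u \in F_\tau(E)$ satisfies $\ell_i^E(u) > 0$ for all $v_i \notin \tau$. We will use the following properties.
\begin{enumerate}
\item[(a)] The divisors free at $\tau$ form a closed cone, since this set is a projection of a polyhedral cone.
\item[(b)] Strictness at $\tau$ is an open condition on $E$, and it implies strictness at every face of $\tau$. Indeed, the generators of $\tau$ are linearly independent, so we can vary the values $\ell_i^E(u)$, for $v_i \in \tau$, independently by moving $u$ slightly.
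\item[(c)] If $E$ is free at $\tau$ and $E'$ is strict at $\tau$, then $E + E'$ is strict at $\tau$.
\end{enumerate}
An ample invariant divisor is strict at every cone \cite[3.4]{Fu}.

If $mE$ is integral, then $|mE|$ is spanned by the divisors $m \sum \ell_i^E(u) D_i$ with $u \in P_E \cap \frac1m M$. So, for a $\Q$-divisor $E$, the locus $B(E)$ is the union of those $V(\tau)$ for which $E$ is not free at $\tau$.

Let $\Delta^\dagger$ be a complete simplicial fan with the same rays as $\Delta$, such that $X^\dagger = X(\Delta^\dagger)$ is projective. The identity of $T$ extends to a small modification $X \map X^\dagger$, which is an isomorphism near $O_\tau$ for every $\tau \in \Delta \cap \Delta^\dagger$. We use the same letter for an invariant divisor and its transform. For a maximal cone $\gamma \in \Delta^\dagger$, let $u_\gamma(E)$ be the common zero of the $\ell_i^E$ with $v_i \in \gamma$. It depends linearly on $E$.

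Every small modification arises in this way, as observed in \cite[Section 4]{Pay}. Indeed, an ample divisor on $X^\dagger$ has the same section ring as its transform on $X$, which we may take to be an invariant divisor $E$. So $X^\dagger$ is the toric variety of $P_E$, and $f$ is the identity on $T$. We need this only to identify the spaces $N^1$, and in Section \ref{example}.

\section{Constructing curves from one-parameter subgroups}

Fix a fan $\Delta^\dagger$ as above and a cone $\tau \in \Delta^\dagger$. The orbit $O_\tau$ is a quotient torus of $T$, so each $w \in N$ gives a one-parameter subgroup $\overline w$ of $O_\tau$. Since $\Delta^\dagger$ is complete, $w$ lies in $\gamma + \Span \tau$ for some maximal cone $\gamma \supset \tau$.

\begin{proposition}\label{curves}
Let $w_1, \ldots, w_s \in N$ have sum zero and not all lie in $\Span \tau$. Choose maximal cones $\gamma_\alpha \supset \tau$ with $w_\alpha \in \gamma_\alpha + \Span \tau$, and distinct scalars $\lambda_\alpha$. Then the closure in $X^\dagger$ of the image of
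\[
\phi(z) = \prod_\alpha \overline w_\alpha (z - \lambda_\alpha) \in O_\tau
\]
is a curve $C$ whose $T$-translates sweep out the closure of $O_\tau$. There is an integer $m > 0$ such that, for every invariant $\R$-divisor $E$,
\[
m \, (E \cdot C) = - \sum_\alpha \< u_{\gamma_\alpha}(E), w_\alpha \>.
\]
\end{proposition}

\begin{proof}
Extend $\phi$ to a morphism $\P^1 \to X^\dagger$. For $u \in M \cap \tau^\perp$, the character $\chi^u$ of $O_\tau$ pulls back to $\prod (z - \lambda_\alpha)^{\<u, w_\alpha\>}$. Hence $\phi$ is nonconstant, it sends $\lambda_\alpha$ into the affine chart of $\gamma_\alpha$, and it sends all other points, including $\infty$, into $O_\tau$. The translates of $C$ sweep out the closure of $O_\tau$ because $T$ acts transitively on $O_\tau$.

Let $m$ be the degree of $\P^1 \to C$. Both sides of the formula are linear in $E$ and depend only on its linear equivalence class. So we may assume that $E$ is Cartier and that $e_i = 0$ for $v_i \in \tau$. Then $\Supp E$ misses $O_\tau$, and each $u_\alpha = u_{\gamma_\alpha}(E)$ lies in $M \cap \tau^\perp$. On the chart of $\gamma_\alpha$, the divisor $E$ has equation $\chi^{-u_\alpha}$. Therefore $\phi^* E = -\sum \<u_\alpha, w_\alpha\> [\lambda_\alpha]$.
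\end{proof}

For a pair of vectors $w, -w$, the curve $C$ is simply the closure of the one-dimensional subtorus $\overline w(\mathbb{G}_m)$ of $O_\tau$.

\section{Constructing small modifications from polytopes}

Let $\Sigma$ be a subfan of $\Delta$ that contains every ray. Let $U_\Sigma$ be the set of invariant $\R$-divisors that are strict at every cone of $\Sigma$. It is an open cone, by (b).

\begin{proposition}\label{models}
With this notation:
\begin{enumerate}
\item If $\Sigma$ consists of the rays of $\Delta$ and the faces of a single cone $\sigma$, then $U_\Sigma$ is nonempty.
\item If $H$ lies in the closure of $U_\Sigma$, then there is a complete simplicial fan $\Delta^\dagger \supset \Sigma$, with the same rays as $\Delta$, such that $X(\Delta^\dagger)$ is projective and $u_\gamma(H) \in P_H$ for every maximal cone $\gamma \in \Delta^\dagger$.
\end{enumerate}
\end{proposition}

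\begin{proof}
(1) Choose a Euclidean norm on $N_\R$, and put
\[
E = \sum \dist(v_i, \sigma) D_i, \qquad E' = \sum |v_i| D_i.
\]
The point $u=0$ shows that $E$ is strict at $\sigma$. The function $\dist(\cdot, \sigma)$ is convex and positively homogeneous, so it has a supporting linear function at each $v_i$. This says that $E$ is free at every ray. By the Cauchy--Schwarz inequality, the point $u = -v_i/|v_i|$ shows that $E'$ is strict at the ray through $v_i$. By (b) and (c), $E + \epsilon E'$ lies in $U_\Sigma$ for small $\epsilon > 0$.

(2) The divisors $E$ for which some $n+1$ of the functions $\ell_i^E$ have a common zero lie in finitely many hyperplanes. Write $H$ as a limit of $\Q$-divisors $E \in U_\Sigma$ outside these hyperplanes. Each $P_E$ is a simple $n$-dimensional polytope. Its normal fan consists of the cones spanned by the sets $\{ v_i : \ell_i^E(u) = 0 \}$, for $u \in P_E$, and this fan contains $\Sigma$ by strictness. There are only finitely many fans on the given rays, so after passing to a subsequence all of the $P_E$ have the same normal fan $\Delta^\dagger$. Each $u_\gamma(E)$ is a vertex of $P_E$, and in the limit $u_\gamma(H) \in P_H$.
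\end{proof}

\section{Proof of Theorems \ref{main} and \ref{cones}}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $D$ is nonnegative along any $V \not\subset B(D)$, so that (1) implies the other conditions. Choose an effective $E \sim mD$, with $m>0$, whose support does not contain $V$. Given $f$, we may assume that $E$ and $f(E)$ are Cartier. On the domain of $f$, the divisors $f^*f(E)$ and $E$ agree in codimension one, so they are equal. Hence $f(V) \not\subset \Supp f(E)$. A general member of a family sweeping out $f(V)$ is then not contained in $\Supp f(E)$, so $f(E)$ has nonnegative degree on the family.

Now suppose that $\dim B(D) \geq k$. We may assume that $D = \sum d_i D_i$. Then $D$ fails to be free at some cone $\sigma$ of dimension $n-k$. We must find a test curve on which $D$ is negative.

If $k = n$, then $P_D$ is empty. By Farkas' lemma there are integers $a_i \geq 0$ with $\sum a_i v_i = 0$ and $\sum a_i d_i < 0$. Take any fan $\Delta^\dagger$ provided by Proposition \ref{models}, and apply Proposition \ref{curves} with $\tau = 0$, $w_i = a_i v_i$, and $\gamma_i \ni v_i$. This gives a test curve for $X$ with $m(D \cdot C) = \sum a_i d_i < 0$.

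Assume from now on that $k < n$. If $X$ is projective, let $\Sigma$ consist of all cones of dimension at most $n-k$, so that $U_\Sigma$ contains the ample invariant divisors. Otherwise, let $\Sigma$ consist of the rays and the faces of $\sigma$. In either case we can choose $A \in U_\Sigma$, and the cones of $\Sigma$ have dimension at most $n-k$.

\smallskip
\emph{The collapsing face.} If $A + tD$ stayed in $U_\Sigma$ for all $t > 0$, then $D = \lim_{t \to \infty} (A+tD)/t$ would be free at $\sigma$, by (a). So there is a least $t > 0$ for which
\[
H = A + tD
\]
is not in $U_\Sigma$. Write $\ell_i = \ell_i^H$, and let $\tau \in \Sigma$ be a minimal cone at which $H$ is not strict. The face $F_\tau(H)$ is nonempty, by (a). There is some $v_j \notin \tau$ such that
\begin{equation}\label{flat}
\ell_j = 0 \ \text{ on } F_\tau(H),
\end{equation}
since otherwise an average of points of $F_\tau(H)$ would show that $H$ is strict at $\tau$.

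We claim that $v_j \notin \Span \tau$. Suppose that $v_j = \sum_{v_i \in \tau} c_i v_i$. The function $\ell_j - \sum c_i \ell_i$ is constant and vanishes on $F_\tau(H)$, so it is zero. By minimality, $H$ is strict at the facet of $\tau$ that omits $v_i$. At a point exhibiting this strictness we have $\ell_j = c_i \ell_i$, with $\ell_j$ and $\ell_i$ positive. So every $c_i$ is positive and $v_j \in \tau$, a contradiction.

If $X$ is projective, we can also arrange that $\dim \tau = n-k$. Expand $v_j$ in the generators of a maximal cone of $\Delta$ containing $\tau$. Some generator outside $\tau$ has a nonzero coefficient. Replace $\tau$ by an $(n-k)$-dimensional face of that maximal cone which contains $\tau$ and omits this generator. Then $\tau \in \Sigma$, $v_j \notin \Span \tau$, and \eqref{flat} all still hold.

\smallskip
\emph{The curve.} Let $\Delta^\dagger \supset \Sigma$ be the fan that Proposition \ref{models} attaches to $H$. Apply Proposition \ref{curves} to $\tau$ and the vectors $v_j, -v_j$, with maximal cones $\gamma_+, \gamma_-$. We obtain a test curve $C$ for $V(\tau)$. The points $u_\pm = u_{\gamma_\pm}(H)$ lie in $P_H$, and hence in $F_\tau(H)$. By \eqref{flat},
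\[
m \, (H \cdot C) = \< u_- - u_+, v_j \> = \ell_j(u_-) - \ell_j(u_+) = 0.
\]
Since $A$ is strict at $\tau$, it is $\R$-linearly equivalent to a combination of the $D_i$ with $v_i \notin \tau$, in which every coefficient is positive. None of these divisors contains $C$. One of them meets $C$, because a complete curve cannot lie in the affine variety $O_\tau$. Thus $(A \cdot C) > 0$, and
\[
(D \cdot C) = -(A \cdot C)/t < 0.
\]

As $\dim V(\tau) \geq k$, condition (2) fails, and so does (4) when $X$ is projective. Finally, $C$ is the closure of a one-dimensional subtorus of $O_\tau$. It is therefore also a test curve for the closure of any $k$-dimensional subtorus containing this one, and (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
Finitely many curves suffice in the preceding proof, as $D$ varies. For $k < n$, the curve is determined by $(\Delta^\dagger, \tau, j)$. For $k = n$, we can fix $\Delta^\dagger$ and take $(a_i)$ from a finite generating set of the cone of nonnegative relations among the $v_i$. Let $\Lambda$ be the rational polyhedral cone spanned by the classes of these curves. Since (1) implies (3),
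\[
\Lambda \subset \sum_f \OMov_k(X, X^\dagger) \subset \OAmp^{n-k}(X)^\vee.
\]
Every rational class in $\Lambda^\vee$ satisfies (1), by the choice of $\Lambda$. Hence $\Lambda^\vee \subset \OAmp^{n-k}(X)$, and both inclusions above are equalities.
\end{proof}

\section{Constructing the example}\label{example}

We now justify Example \ref{ex}, with no attempt to keep the dimension small. The fan is built by blowing up in an order that is consistent locally but not globally. This is the device of Hironaka's example \cite[Appendix B]{Ha}, and of the triangulations of prisms by locally acyclic orientations in \cite{Sa}.

Let $d = 2^{26}$, $N = \Z^d \oplus \Z$, and $b = (0,1)$. Define $s_c$, for $c \in \Z/2d\Z$, by letting $s_1, \ldots, s_d$ be the standard basis of $\Z^d$ and setting $s_{c+d} = -s_c$. Call a set of indices \emph{admissible} if it contains no pair $\{c, c+d\}$. Write points of $M_\R$ as $(y,t)$, and put $x_c = 1 + \<y, s_c\>$.

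\smallskip
\emph{Auxiliary vectors.} We first find rational vectors $\eta_c$, each a combination of $s_{c-1}, \ldots, s_{c-d+1}$ with all coefficients positive, having the following property.
\begin{itemize}
\item[$(*)$] For every admissible $G$ with $|G| \leq 9$, and for $\theta \in \{0,1\}$, there is a $y$ such that $x_c = 0$ and $\<y, \eta_c\> = \theta$ for $c \in G$, while $x_c > 0$ for $c \notin G$.
\end{itemize}
The conditions on the $x_c$ fix $|G|$ coordinates of $y$ at $\pm 1$ and confine the others to $(-1,1)$.

Start with $\eta_c^0 = \sum_{i=0}^{25} s_{c - 2^i}$. The differences $2^i - 2^j$, for $0 \leq i \neq j \leq 25$, are distinct modulo $d$. So, for distinct $c, c' \in G$, the vectors $\eta^0_c$ and $\eta^0_{c'}$ share at most one coordinate. Of the $26$ coordinates occurring in $\eta_c^0$, at most $8$ are fixed. Hence at least $10$ are neither fixed nor shared with another such $\eta^0_{c'}$; call these private. Set all coordinates that are neither fixed nor private to zero. The fixed coordinates contribute at most $8$ in absolute value to $\<y, \eta_c^0\>$, so we can reach the value $\theta$ with private coordinates in $(-1,1)$.

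The private coordinates also show that the equations $\<y,\eta_c^0\> = \theta$, for $c \in G$, are independent in the unfixed coordinates. So a solution persists under small changes of the $\eta_c^0$, and we can take $\eta_c = \eta_c^0 + \delta \sum_{i=1}^{d-1} s_{c-i}$ with $\delta > 0$ small and rational. Fix one solution $y$ for each pair $(G, \theta)$.

\smallskip
\emph{The fan.} Write $c \prec c'$ if $c' - c \in \{1, \ldots, d-1\}$. Begin with the fan of orthants in $\R^d$. For each admissible triple $J$ on which $\prec$ is cyclic, in turn, star subdivide at $z_J = \sum_{c \in J} s_c$. Call the resulting simplicial fan $K$. The indices of the vectors $s_c$ in any cone of $K$ are totally ordered by $\prec$. The orthants $\kappa_c$ spanned by $s_{c-d+1}, \ldots, s_c$ contain no cyclic triple, so they remain cones of $K$.

Take the product of $K$ with the fan of $\P^1$. For each $\kappa \in K$, star subdivide $\kappa + \R_{\geq 0} b$ at the vectors $s_c + b$ with $s_c \in \kappa$, in decreasing order with respect to $\prec$. These subdivisions agree on common faces, so they give a complete simplicial fan. Since $c$ is the last index of $\kappa_c$, this fan has a maximal cone spanned by $\kappa_c$ and $s_c + b$.

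Now move each generator $s_c + b$ to
\[
w_c = s_c + b - \epsilon \eta_c,
\]
with $\epsilon > 0$ rational. For small $\epsilon$ we still have a complete simplicial fan, of the same combinatorial type. The vector
\[
p_c = 2 s_c + b = s_c + w_c + \epsilon \eta_c
\]
lies in the interior of the maximal cone spanned by $\kappa_c$ and $w_c$. Star subdivide at every $p_c$ to obtain $\Delta$.

\smallskip
\emph{The divisor.} Let $H$ be the $\Q$-divisor whose functions $\ell_i^H$ are, up to positive factors, as follows:
\[
\begin{array}{c|c|c|c|c|c}
s_c & z_J & b & -b & w_c & p_c \\ \hline
x_c & \sum_{c \in J} x_c & t & 1-t & x_c + t - \epsilon \<y, \eta_c\> & 2x_c + t
\end{array}
\]
Let $D = H - \epsilon D_b$, where $D_b$ is the prime divisor of the ray through $b$. This replaces the entry $t$ by $t - \epsilon$ and leaves the others unchanged. On $P_D$ we have $2x_c + t \geq \epsilon$, so the prime divisor corresponding to $p_c$ lies in $B(D)$. This proves (i).

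For (ii), let $\sigma \in \Delta$ have dimension three. Let $G$ be the set of indices occurring in its generators, where $z_J$ contributes all of $J$. These indices come from a single orthant, so $G$ is admissible, and $|G| \leq 9$. Let $y_\theta$ be the solution of $(*)$ chosen for $(G,\theta)$. As there are finitely many of these, we may take $\epsilon$ so small that the nonnegativity conditions below all hold. There are three cases.

If $-b \in \sigma$, then the other generators of $\sigma$ have the form $s_c$ or $z_J$, and $(y_0, 1) \in F_\sigma(D)$.

If $\sigma$ contains neither $-b$ nor any $p_c$, then $(y_1, \epsilon) \in F_\sigma(D)$. Indeed, at this point the function for $b$ vanishes, as do those for $s_c$ and $w_c$ with $c \in G$ and for $z_J$ with $J \subset G$. The remaining functions are positive. In both of these cases $V(\sigma) \not\subset B(D)$, so $D$ is nonnegative along $V(\sigma)$.

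Finally, suppose that $p_c \in \sigma$. Then $(y_0, 0) \in F_\sigma(H)$, so $H$ is nonnegative along $V(\sigma)$. The other two generators of $\sigma$ are among $s_{c-d+1}, \ldots, s_c, w_c$, so one of them is some $s_q$. No simplicial fan with the rays of $\Delta$ has a cone containing both $s_q$ and $b$, because $p_q = 2s_q + b$ also spans a ray. By Section \ref{prelim}, it follows that $f(D_b)$ is disjoint from $f(V(\sigma))$ on every small modification that maps $V(\sigma)$ birationally. Hence $(f(D) \cdot C) = (f(H) \cdot C) \geq 0$ for every test curve $C$ for $V(\sigma)$. This proves (ii), and a multiple of $D$ is an integral divisor with the same properties.

\begin{thebibliography}{BDPP}

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

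\bibitem[BDPS]{BDPS} M. C. Brambilla, O. Dumitrescu, E. Postinghel, and L. J. Santana S\'anchez, \emph{Duality and polyhedrality of cones for Mori dream spaces}, arXiv:2305.18536.

\bibitem[Ch1]{Ch1} S. R. Choi, \emph{On the dual of the mobile cone}, arXiv:1011.4646.

\bibitem[Ch2]{Ch2} S. R. Choi, \emph{Duality of the cones of divisors and curves}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Kl]{Kl} S. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[Le]{Le} B. Lehmann, \emph{The movable cone via intersections}, arXiv:1111.3928.

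\bibitem[OP]{OP} T. Oda and H. S. Park, \emph{Linear Gale transforms and Gelfand--Kapranov--Zelevinskij decompositions}, Tohoku Math. J. \textbf{43} (1991), 375--399.

\bibitem[Pas]{Pas} B. Pasquier, \emph{An approach of the Minimal Model Program for horospherical varieties via moment polytopes}, arXiv:1211.6229.

\bibitem[Pay]{Pay} S. Payne, \emph{Stable base loci, movable curves, and small modifications, for toric varieties}, Math. Z. \textbf{253} (2006), 421--431. Numbered references are to arXiv:math/0506622.

\bibitem[Sa]{Sa} F. Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. \textbf{332} (2005), 645--665.

\end{thebibliography}

\end{document}
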